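\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\def\AAA{{\mathbf A}}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Cont}{Cont}
\newcommand{\ps}{[\negthinspace[t]\negthinspace]}
\newcommand{\ls}{(\!(t)\!)}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{Cylinders and log canonical thresholds via derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a smooth variety over a perfect field, irreducible closed cylinders in the arc space give divisorial valuations, and the log discrepancy of such a valuation is the least codimension of a cylinder giving it. This is due to Ein, Lazarsfeld and Musta\c{t}\u{a} in characteristic $0$ and to Zhu in general. We give a short proof based on one observation: applying a derivation to the coefficients of a power series does not lower its order. The proof uses no resolution of singularities, no sequence of blow-ups and no Change of Variable formula. The jet scheme formula for the log canonical threshold follows.
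\end{abstract}

\maketitle

\section*{Introduction}

Let $k$ be a perfect field and $X$ a smooth variety of dimension $n\geq 1$ over $k$. We write $X_m$ for the scheme of $m$--jets of $X$, and $\psi_m\colon X_\infty\to X_m$ for the projection from the space of arcs. An \emph{irreducible closed cylinder} is a set $C=\psi_m^{-1}(S)$ with $S\subseteq X_m$ closed and irreducible, and its codimension is that of $S$ in $X_m$. Vanishing order along the generic arc of $C$ is a valuation $\ord_C$ of $k(X)$, which is nontrivial exactly when $C$ does not dominate $X$.

A second supply of valuations comes from birational geometry. A prime divisor $E$ over $X$ and a positive integer $q$ give the \emph{divisorial valuation} $q\cdot\ord_E$, with \emph{log discrepancy} $q\cdot(1+\ord_E(K_{-/X}))$. For complex varieties, Ein, Lazarsfeld and Musta\c{t}\u{a} \cite{ELM} used log resolutions to match the two kinds of valuations, and so recovered Musta\c{t}\u{a}'s formula \cite{Mus} for the log canonical threshold. The aim of this paper is to give a simpler proof of the following two theorems of Zhu \cite{Zhu}, which extend those results to all perfect fields.

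\begin{theoremalpha}\label{corr}
Let $X$ be a smooth variety over a perfect field $k$.
\begin{itemize}
\item[(1)] For each irreducible closed cylinder $C\subset X_\infty$ not dominating $X$, there are a divisor $E$ over $X$ and an integer $q\geq 1$ with
$$\ord_C=q\cdot\ord_E\quad\text{and}\quad \codim C\geq q\cdot(1+\ord_E(K_{-/X})).$$
\item[(2)] For each divisor $E$ over $X$ and each integer $q\geq 1$, there is an irreducible closed cylinder $C\subset X_\infty$ not dominating $X$ with
$$\ord_C=q\cdot\ord_E\quad\text{and}\quad \codim C= q\cdot(1+\ord_E(K_{-/X})).$$
\end{itemize}
\end{theoremalpha}

\begin{theoremalpha}\label{jetformula}
For every closed subscheme $Y$ of a smooth variety $X$ over a perfect field,
$$\lct(X,Y)=\inf_{C}\frac{\codim C}{\ord_C(Y)}=\inf_{m\geq 0}\frac{\codim(Y_m,X_m)}{m+1},$$
the first infimum being over the irreducible closed cylinders not dominating $X$.
\end{theoremalpha}

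Two approaches are available in arbitrary characteristic. Zhu blows up the center of the valuation repeatedly and follows the cylinder through the tower, using the fibration theorem behind the Change of Variable formula \cite[Lemma 3.4]{DL}. The tower stops by induction on the codimension in part (1), and by \cite[Lemma 2.45]{KM} in part (2). Ishii and Reguera \cite{IR} also use blow-ups and the fibration theorem.

The second approach, which is the closest to ours, studies local rings of $X_\infty$. De Fernex and Docampo \cite{FD} compute the sheaf of differentials of $X_\infty$, identify codimension with embedding dimension, and prove a birational transformation rule for the latter. This gives the codimension in part (2). That $\ord_C$ is divisorial is a separate theorem, due to Reguera \cite[Proposition 3.7(vii)]{Reg}. Chiu, de Fernex and Docampo \cite[Theorem 11.5]{CFD} prove it by a projection and a comparison of transcendence degrees. Using a semicontinuity theorem, they also write the embedding dimension as the log discrepancy plus a birationally invariant term. These papers, like \cite{IR}, allow singular varieties, which we do not consider.

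Our proof reads all of Theorem \ref{corr} from one chain of vector spaces. Let $\gamma$ be the generic arc of $C$ and $L$ its residue field. A derivation of $L$ acts on $L\ls$ coefficient by coefficient, and so gives a vector field along $\gamma$. The vector fields obtained in this way form a subspace $T_C\subseteq\gamma^*T_X$ of codimension $\codim C$. They do not lower orders of vanishing, so
$$T_C\subseteq\Lambda\subseteq\gamma^*T_X,$$
where $\Lambda$ is the module of all vector fields along $\gamma$ with that property. Thus $\Lambda$ has finite colength, and this alone forces $\ord_C$ to be divisorial. A Jacobian determinant then shows that the colength is the log discrepancy, which proves (1). Neither $T_C$ nor $\Lambda$ depends on the birational model, so the equality in (2) can be checked on a model containing $E$, where it is evident.

The idea of replacing the Change of Variable formula by a computation with derivations belongs to \cite{FD}. Our Lemma \ref{tangent} is a dual form of the smooth case of \cite[Theorem C]{FD} (see also \cite[Lemma 5.1]{FD}), and we prove it directly. Cutting out the cylinder of a divisor by the orders of finitely many functions goes back to \cite{FEI}. The condition defining $\Lambda$ is the usual one for logarithmic derivations of a valued field; compare \cite{Tem}. Our contribution is to insert $\Lambda$ in the chain above, so that divisoriality, the inequality and the equality all come from the same lemma. Beyond the definitions, the only fact about jet schemes that we assume is their description in \'etale coordinates.

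Section 1 fixes notation and lists the standard facts that we need. In Section 2 we compute the codimension of $T_C$. Theorem \ref{corr} is proved in Section 3 and Theorem \ref{jetformula} in Section 4.

\section{Jet schemes and log discrepancies}

Varieties are integral, separated and of finite type over $k$, and we put $K=k(X)$. All derivations are $k$--linear. Because $k$ is perfect, every finitely generated field extension $F/k$ satisfies
\begin{equation}\label{omega}
\dim_F\Omega_{F/k}=\trdeg_kF
\end{equation}
(see \cite[Chapter 16]{Eis}). Equivalently, $\dim_M\Der(F,M)=\trdeg_kF$ for any field $M\supseteq F$.

The points of $X_m$ with values in a $k$--algebra $M$ are the $k$--morphisms $\Spec M[t]/(t^{m+1})\to X$, and $X_\infty=\varprojlim X_m$. By a \emph{chart} we mean an affine open subset $U=\Spec A$ with \emph{coordinates} $x_1,\dots,x_n\in A$, that is, functions whose differentials form a basis of $\Omega_{A/k}$. Charts cover $X$. The coordinates define an \'etale map $U\to\AAA^n$, and the infinitesimal lifting property gives $U_m=U\times_{\AAA^n}(\AAA^n)_m$ (see \cite[\S 2]{EM}). In other words, for $0\leq m\leq\infty$ the part of $X_m$ over $U$ is
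\begin{equation}\label{chart}
U_m=\Spec A[x_{ij}\mid 1\leq i\leq n,\ 1\leq j\leq m].
\end{equation}
Here $x_{ij}$ records the coefficient of $t^j$ in the pull-back of $x_i$, and we set $x_{i0}=x_i$. For finite $m$, the $x_{ij}$ with $0\leq j\leq m$ are coordinates on $U_m$.

A \emph{divisor over} $X$ is a prime divisor $E$ on a normal variety $X'$ with a birational morphism $f\colon X'\to X$, which need not be proper. We may replace $X'$ by any open subset meeting $E$. At the generic point of $E$ both $X'$ and $E$ are regular, hence smooth, since $k$ is perfect. We can therefore arrange that $X'=\Spec B$ maps into a chart $U=\Spec A$ and has coordinates $y_1,\dots,y_n$, with $y_1$ generating the ideal of $E$. We call such an $X'$ an \emph{adapted model}. The relative canonical divisor is defined by the Jacobian determinant, so
\begin{equation}\label{jac}
\ord_E(K_{-/X})=\ord_E(\det J),\qquad J=(\partial x_i/\partial y_j).
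\end{equation}
The \emph{log canonical threshold} of a closed subscheme $Y\subseteq X$ is
$$\lct(X,Y)=\inf_E\frac{1+\ord_E(K_{-/X})}{\ord_E(Y)},$$
where $E$ runs over the divisors over $X$. We use the conventions $a/0=\infty$ and $a/\infty=0$ for $a>0$, and $\codim\emptyset=\infty$.

We will recognize divisors by a classical criterion of Zariski, whose proof we recall.

\begin{lemma}\label{zariski}
Let $\Spec A\subseteq X$ be a nonempty affine open subset and $R\supseteq A$ a discrete valuation ring with fraction field $K$. If the residue field of $R$ has transcendence degree at least $n-1$ over $k$, then $R$ is the local ring of a divisor over $\Spec A$.
\end{lemma}

\begin{proof}
Take $z_1,\dots,z_{n-1}\in R$ with algebraically independent residues. The normalization $B$ of $A[z_1,\dots,z_{n-1}]$ is a finitely generated $k$--algebra contained in $R$. Let $P\subset B$ be the contraction of the maximal ideal of $R$. We have $P\neq 0$ since $R\neq K$, and $\dim B/P\geq n-1$ by the choice of the $z_i$. Hence $P$ has height one and $B_P$ is a discrete valuation ring. As $B_P\subseteq R\subsetneq K$, we get $B_P=R$.
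\end{proof}

\section{Arc spaces and derivations}

An \emph{arc} is a point $\gamma$ of the scheme $X_\infty$. If $L$ is its residue field and $U=\Spec A$ is a chart containing $\psi_0(\gamma)$, then $\gamma$ gives a homomorphism $\gamma^*\colon A\to L\ps$. By (\ref{chart}), the coefficients of the series in $\gamma^*(A)$ generate the field $L$ over $k$. We put $\ord_\gamma(g)=\ord_t\gamma^*(g)$. For a closed subscheme $Y$, we let $\ord_\gamma(Y)$ be the least order of an element of its ideal, so that
$$\Cont^{\geq m+1}(Y):=\{\gamma\mid\ord_\gamma(Y)\geq m+1\}=\psi_m^{-1}(Y_m).$$

Let $C=\psi_m^{-1}(S)$ be an irreducible closed cylinder. By (\ref{chart}), the number $\codim C=n(m+1)-\dim S$ does not depend on $m$, and over each chart $C$ is the product of $S\cap U_m$ with $\Spec k[x_{ij}\mid j>m]$. Therefore $C$ has a generic point $\gamma$, lying over the generic point of $S$. Fix a chart $U=\Spec A$ containing $\psi_0(\gamma)$, and write $a_{ij}=x_{ij}(\gamma)$ and $F=k(S)$. The residue field of $\gamma$ is
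\begin{equation}\label{pure}
L=F(a_{ij}\mid 1\leq i\leq n,\ j>m),
\end{equation}
and the displayed generators are algebraically independent over $F$.

Every $D\in\Der(L,L)$ extends to a derivation $\widetilde D$ of $L\ls$ by the rule
$$\widetilde D\Big(\sum_j c_jt^j\Big)=\sum_jD(c_j)\,t^j.$$
Regarding $L\ps$ as an $A$--module through $\gamma^*$, we define the $L$--vector space
$$T_C=\{\widetilde D\circ\gamma^*\mid D\in\Der(L,L)\}\subseteq\Der(A,L\ps).$$

\begin{lemma}\label{tangent}
The codimension of $T_C$ in $\Der(A,L\ps)$ is $\codim C$.
\end{lemma}

\begin{proof}
Evaluation on $x_1,\dots,x_n$ identifies $\Der(A,L\ps)$ with $L\ps^n$, and $\widetilde D\circ\gamma^*$ with the vector $\big(\sum_jD(a_{ij})t^j\big)_i$. By (\ref{pure}), to give $D$ is to give its restriction $D_0\in\Der(F,L)$ together with arbitrary values $D(a_{ij})\in L$ for $j>m$. So $T_C$ contains $t^{m+1}L\ps^n$, and its quotient by this subspace is the image of
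$$\Der(F,L)\to L^{n(m+1)},\qquad D_0\mapsto\big(D_0(a_{ij})\big)_{1\leq i\leq n,\ 0\leq j\leq m}.$$
This map is injective, because the $dx_{ij}$ with $j\leq m$ generate $\Omega_{U_m/k}$, and hence their images span $\Omega_{F/k}$. By (\ref{omega}) its source has dimension $\dim S$. The codimension of $T_C$ is therefore $n(m+1)-\dim S$.
\end{proof}

As a first consequence we recover the known fact that makes $\ord_C$ well defined.

\begin{corollary}\label{fat}
The homomorphism $\gamma^*\colon A\to L\ps$ is injective.
\end{corollary}

\begin{proof}
Let $P$ be its kernel. The $L\ps$--submodule $\Der(A/P,L\ps)$ of $\Der(A,L\ps)\cong L\ps^n$ contains $T_C$, so it has finite colength, and hence rank $n$. Its elements extend to derivations from the fraction field of $A/P$ to $L\ls$. By (\ref{omega}) we get $\dim A/P\geq n$, that is, $P=0$.
\end{proof}

\section{Cylinders and divisorial valuations}

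We keep the notation of Section 2. By Corollary \ref{fat}, $\gamma^*$ extends to an embedding $K\subset L\ls$, which we treat as an inclusion. The valuation $\ord_C$ is the restriction of $\ord_t$, and its valuation ring is $R=K\cap L\ps\supseteq A$. It is trivial if and only if $\psi_0(\gamma)$ is the generic point of $X$, that is, if and only if $C$ dominates $X$.

Derivations from $A$ or $R$ to $L\ps$ extend uniquely to $K$, so we view them in $\Der(K,L\ls)$. In particular, $T_C=\{\widetilde D|_K\mid D\in\Der(L,L)\}$. Let
$$\Lambda=\{\delta\in\Der(K,L\ls)\mid \ord_t\delta(g)\geq\ord_t g\ \text{ for all } g\in K\}.$$
Since $\widetilde D$ never lowers the order of a series, we have
\begin{equation}\label{chain}
T_C\subseteq\Lambda\subseteq\Der(R,L\ps)\subseteq\Der(A,L\ps).
\end{equation}
Note that $T_C$ and $\Lambda$ are determined by the embedding $K\subset L\ls$ alone.

\begin{lemma}\label{cyltoval}
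If $C$ does not dominate $X$, then $\ord_C=q\cdot\ord_E$ for a divisor $E$ over $X$ and an integer $q\geq 1$, and
\begin{equation}\label{exact}
\codim C=q\cdot(1+\ord_E(K_{-/X}))+\dim_L\Lambda/T_C.
\end{equation}
\end{lemma}

\begin{proof}
Since $\ord_C$ is nontrivial with integer values, $R$ is a discrete valuation ring. Let $\pi$ be a uniformizer, $q=\ord_t\pi$, and $\kappa\subseteq L$ the residue field of $R$.

By Lemma \ref{tangent} and (\ref{chain}), the $L\ps$--module $N=\Der(R,L\ps)$ has finite colength in $\Der(A,L\ps)\cong L\ps^n$, so it is free of rank $n$. Reduction modulo $t$ is a map $N\to\Der(R,L)$ with kernel $tN$, whence $\dim_L\Der(R,L)\geq n$. The derivations $R\to L$ that kill $\pi$ thus form a space of dimension at least $n-1$. They kill $\pi R$, as $\pi$ acts by zero on $L$, so they factor through $\kappa$. Hence there are $z_1,\dots,z_{n-1}\in\kappa$ whose differentials are linearly independent in $\Omega_{\kappa/k}$, and a fortiori in $\Omega_{k(z_1,\dots,z_{n-1})/k}$. By (\ref{omega}), the $z_i$ are algebraically independent over $k$. Lemma \ref{zariski} now gives $R=\cO_{X',E}$ for a divisor $E$ over $U$, and so $\ord_C=q\cdot\ord_E$.

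It remains to measure the last two inclusions in (\ref{chain}). Take the model $X'$ to be adapted. Then $dy_1,\dots,dy_n$ is a basis of $\Omega_{R/k}$, and evaluation on the $y_j$ identifies $N$ with $L\ps^n$. By the chain rule, the inclusion $N\subseteq\Der(A,L\ps)$ becomes multiplication by the Jacobian matrix $J$. By the theory of elementary divisors and (\ref{jac}), its cokernel has dimension
$$\ord_t(\det J)=q\cdot\ord_E(K_{-/X}).$$
Next, each $g\in K^*$ has the form $uy_1^e$ with $u$ a unit of $R$, and then $\delta(g)/g=\delta(u)/u+e\,\delta(y_1)/y_1$. So an element $\delta\in N$ belongs to $\Lambda$ if and only if $\delta(y_1)\in t^qL\ps$. This shows that $\dim_LN/\Lambda=q$. Adding up the three steps of (\ref{chain}) and using Lemma \ref{tangent}, we obtain (\ref{exact}).
\end{proof}

\begin{lemma}\label{valtocyl}
Given a divisor $E$ over $X$ and an integer $q\geq1$, there is an irreducible closed cylinder $C\subset X_\infty$, not dominating $X$, for which $\ord_C=q\cdot\ord_E$ and $T_C=\Lambda$.
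\end{lemma}

\begin{proof}
Let $f\colon X'=\Spec B\to U=\Spec A$ be an adapted model. We first solve the problem on $X'$. The cylinder $C'=\Cont^{\geq q}(E)\subset X'_\infty$ is defined by the equations $y_{1j}=0$ for $0\leq j<q$. By (\ref{chart}), it is irreducible of codimension $q$, its generic point $\beta$ lies over the generic point of $E$, and $\ord_\beta(y_1)=q$. Thus $\ord_{C'}=q\cdot\ord_E$. Since $\ord_E(K_{-/X'})=0$, formula (\ref{exact}) on $X'$ gives $T_{C'}=\Lambda$ for the embedding $\beta^*\colon K\to L\ls$, where $L$ is the residue field of $\beta$.

Let $\gamma=f_\infty(\beta)$, and let $L_0\subseteq L$ be its residue field. From $\beta^*(A)\subseteq L_0\ps$ we get $\beta^*(B)\subseteq\beta^*(K)\subseteq L_0\ls$. The coefficients of the series in $\beta^*(B)$ generate $L$, so $L_0=L$. Hence $\gamma$ and $\beta$ define the same embedding $K\subset L\ls$. All the properties required of $C$ depend only on this embedding, so it suffices to show that $\gamma$ is the generic point of an irreducible closed cylinder.

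Write $B=A[g_1/h,\dots,g_r/h]$ with $g_i,h\in A$, $h\neq0$ and $g_1/h=y_1$. Put $e=\ord_\gamma(h)$ and $m=e+q$. The conditions
\begin{equation}\label{lift}
\ord_\alpha(h)=e,\qquad\ord_\alpha(g_1)\geq e+q,\qquad\ord_\alpha(g_i)\geq e\quad(2\leq i\leq r)
\end{equation}
on an arc $\alpha\in U_\infty$ depend only on $\psi_m(\alpha)$, and they hold for $\gamma$. Suppose that they hold for an arc $\alpha$ with residue field $M$. Then $\alpha^*$ extends to a homomorphism $A[1/h]\to M\ls$, which sends $B$ into $M\ps$ and $y_1$ into $t^qM\ps$. Therefore
$$\alpha\in f_\infty(C')=f_\infty\big(\overline{\{\beta\}}\big)\subseteq\overline{\{\gamma\}}.$$
Now let $S$ be the closure of $\psi_m(\gamma)$ in $X_m$, and let $C=\psi_m^{-1}(S)$. The generic point of $C$ has the same image in $X_m$ as $\gamma$, so it lies in $U_\infty$ and satisfies (\ref{lift}). Hence $C\subseteq\overline{\{\gamma\}}$. Since $C$ is closed and contains $\gamma$, equality holds.
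\end{proof}

\begin{proof}[Proof of Theorem \ref{corr}]
Part (1) follows from Lemma \ref{cyltoval}, since the last term of (\ref{exact}) is nonnegative. For the cylinder of Lemma \ref{valtocyl} that term vanishes, which gives part (2).
\end{proof}

\begin{remark}
The generic arc of any irreducible closed cylinder with valuation $q\cdot\ord_E$ lies over the generic point of the center of $E$ on $X$, and satisfies (\ref{lift}). So the cylinder constructed in Lemma \ref{valtocyl} contains all the others with this valuation, and it is the only one for which equality holds in Theorem \ref{corr}(1). In the terminology of \cite{FEI}, it is the maximal divisorial set of $q\cdot\ord_E$.
\end{remark}

\section{The log canonical threshold formula}

The passage from Theorem \ref{corr} to Theorem \ref{jetformula} is the same as in \cite{ELM} and \cite{Zhu}. We include it for completeness.

\begin{proof}[Proof of Theorem \ref{jetformula}]
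If $Y=X$, all three quantities are $0$, so assume $Y\neq X$. By Theorem \ref{corr}(1), each ratio $\codim C/\ord_C(Y)$ is at least $(1+\ord_E(K_{-/X}))/\ord_E(Y)$ for some $E$. By Theorem \ref{corr}(2), each ratio of the second kind is also one of the first kind. This proves the first equality.

Let $S$ be an irreducible component of $Y_m$. The cylinder $C=\psi_m^{-1}(S)$ lies over $Y$, so it does not dominate $X$, and $\ord_C(Y)\geq m+1$. Thus
$$\frac{\codim C}{\ord_C(Y)}\leq\frac{\codim(S,X_m)}{m+1}.$$
Conversely, let $C$ be an irreducible closed cylinder not dominating $X$. The number $\ord_C(Y)$ is finite by Corollary \ref{fat}. If it is $0$, then $C$ contributes $\infty$ to the infimum and can be ignored. Otherwise write $\ord_C(Y)=m+1$. The closed set $\psi_m^{-1}(Y_m)$ contains the generic point of $C$, so $C\subseteq\psi_m^{-1}(S)$ for some irreducible component $S$ of $Y_m$, and
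$$\frac{\codim C}{\ord_C(Y)}\geq\frac{\codim(S,X_m)}{m+1}.$$
Since $\codim(Y_m,X_m)$ is the least codimension of a component of $Y_m$, these two inequalities give the second equality.
\end{proof}

\begin{remark}
The same proof gives the local formula of \cite{Zhu} along a closed subset $Z\subseteq X$. There the three infima are restricted to the divisors whose center meets $Z$, the cylinders for which $\overline{\psi_0(C)}$ meets $Z$, and the components of $Y_m$ for which the closure of the image in $X$ meets $Z$. Each step above respects these restrictions, because $\overline{\psi_0(C)}$ is the center of $\ord_C$ on $X$.
\end{remark}

\end{document}
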